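\documentclass[11pt,twoside]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Off-critical dimer heights are non-Gaussian]{A short proof that off-critical dimer heights on the square grid are non-Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chhita showed that the height fluctuations of an off-critical dimer model on the square grid are non-Gaussian in the scaling window. We give a short proof. At the corners of a rhombus, the fourth cumulant of $\partial h,\partial h,\bar\partial h,\bar\partial h$ is a sum over six cycles. Four cancel by symmetry, and the other two give the fourth power of a positive Green's function. We also show that the height field converges in law to a non-Gaussian limit.
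\end{abstract}

\maketitle

\section{Introduction}

With uniform weights, the height function of the dimer model on the square grid converges to the Gaussian free field \cite{Ken00,Ken01}. A two-periodic perturbation of the weights of size $\e$ produces a correlation length of order $1/\e$. Shrinking the grid by the factor $\e$ keeps this length finite, and the resulting limit is called the \emph{scaling window} $(\e,\e)$. Chhita \cite[Theorem 1.2]{Chh} found that the height fluctuations in this window are not Gaussian. This paper derives that theorem from a cancellation which needs only two properties of the massive Green's function: it is radial and it is positive.

\subsection{Overview of Setup}

Identify $\R^2$ with $\C$ and put $u_1=1$, $u_2=i$. A vertex $v=(v_1,v_2)$ of $\Z^2$ is black if $v_1+v_2$ is even and white otherwise. Fix real numbers $\lambda_1,\lambda_2$, not both zero, and set
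\[
\lambda=\lambda_1+i\lambda_2,\qquad m=|\lambda|/2,\qquad \rho_j=1-\lambda_j\e ,
\]
where $\e>0$ is small. Give the edge $\{v,v+u_j\}$ the weight $\omega(v,v+u_j)=\rho_j$ if $v_j$ is even, and the weight $1$ if $v_j$ is odd. We work with the thermodynamic limit of the dimer measures on tori with these weights. This is the \emph{flipped} model $\mu_f(1,1-\lambda_1\e,1-\lambda_2\e,1)$ of \cite{Chh}.

Let $X_e$ be the indicator that the edge $e$ carries a dimer. The \emph{height function} is defined on faces, up to an additive constant. It changes by $4X_e-1$ when $e$ is crossed with its black end on the left. We subtract its mean and call the result $h$. For $z\in\C$, let $h_\e(z)$ be the value of $h$ on the face containing $z/\e$, faces being half-open squares. By a \emph{segment} we mean a closed horizontal or vertical segment $\gamma$, oriented rightwards or upwards, and $h_\e(\gamma)$ is the change of $h_\e$ along it.

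\subsection{Results}

The first theorem is Chhita's. As in \cite{Chh}, non-Gaussianity is expressed as the failure of Wick's formula.

\begin{theorem}\label{thm:wick}
For pairwise disjoint segments $\gamma_1,\dots,\gamma_k$, the limit
\[
\langle\gamma_1\cdots\gamma_k\rangle=\lim_{\e\to0}\E\,[h_\e(\gamma_1)\cdots h_\e(\gamma_k)]
\]
exists. These moments are non-Gaussian: there are four disjoint segments with
\[
\langle\gamma_1\gamma_2\gamma_3\gamma_4\rangle\neq
\langle\gamma_1\gamma_2\rangle\langle\gamma_3\gamma_4\rangle+
\langle\gamma_1\gamma_3\rangle\langle\gamma_2\gamma_4\rangle+
\langle\gamma_1\gamma_4\rangle\langle\gamma_2\gamma_3\rangle .
\]
\end{theorem}

The same computation gives a statement about laws, which is not needed for Theorem \ref{thm:wick}. Write $h_\e(\varphi)=\int h_\e\varphi$.

\begin{theorem}\label{thm:law}
The variables $h_\e(\varphi)$, indexed by the real $\varphi\in C_c^\infty(\R^2)$ of integral zero, converge as $\e\to0$ in finite-dimensional distributions and in all joint moments. The limit is not a Gaussian process.
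\end{theorem}

\subsection{Related Results and Remarks on the Proof}

The proof in \cite{Chh} obtains the limiting Green's function through a second, drifted, model and an invariance principle. It then places four segments on one line, expands the fourth cumulant into 24 products of Bessel functions, and compares the positive and negative terms by explicit estimates. We keep from \cite{Chh} the reduction of the Kasteleyn matrix to a massive Laplacian, and the idea of testing the fourth moment. The limit of the Green's function is obtained here by dominated convergence in a single integral. The comparison of terms is replaced by the exact identity \eqref{eq:rhombus}, which we have not found in the literature.

Our complex Kasteleyn weights, and the separation of holomorphic and antiholomorphic parts, follow Kenyon's treatment of the critical case \cite{Ken00,Ken01}. Mason \cite{Mas} computed the asymptotics of the inverse Kasteleyn matrix for $\lambda_1=\lambda_2$, and matched the two-point function with that of the sine-Gordon field at the free fermion point. Bauerschmidt and Webb \cite{BW} proved that the gradient cumulants of that field are sums over cycles of the massive Dirac propagator, and Lemma \ref{lem:cum} has the same form. In bounded Temperleyan domains, Berestycki and Haunschmid-Sibitz \cite{BHS} proved convergence of near-critical height functions, and Berestycki, Mason and Rey \cite{BMR} identified the limit with a sine-Gordon model. None of these results is used below. The only input from dimer theory is the local statistics formula \eqref{eq:det}.

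\subsection{Overview of the Paper}

Section \ref{sec:setup} recalls that formula and inverts the Kasteleyn matrix. Section \ref{sec:window} proves Theorem \ref{thm:wick}, and Section \ref{sec:law} proves Theorem \ref{thm:law}. The constants $c,C>0$ may change from line to line and never depend on $\e$.

\section{Setup}\label{sec:setup}

\subsection{Local Statistics and Cumulants}

For neighbors $v,v'$ let $K(v,v')=\omega(v,v')(v'-v)$, and let all other entries of $K$ be zero. The alternating product of the entries around each face is negative, so the white-to-black block of $K$ is a Kasteleyn matrix. Let $w_e$ and $b_e$ be the white and black ends of $e$. The local statistics formula (\cite{Ken97}, \cite[Section 4]{KOS}) states that, for distinct edges,
\begin{equation}\label{eq:det}
\E\,[X_{e_1}\cdots X_{e_k}]=\det\big(L(e_j,e_l)\big)_{j,l=1}^k,
\qquad L(e,e')=K(w_e,b_e)K^{-1}(b_e,w_{e'}).
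\end{equation}
Here $K^{-1}$ is defined by Fourier inversion. We shall see that $K$ is invertible on $\ell^2(\Z^2)$, so this is the ordinary inverse. The formula is unchanged when rows and columns of $K$ are multiplied by unit complex numbers, so the choice of Kasteleyn phases does not matter.

Set $n_e=1$ if $e$ is vertical and $n_e=i$ if $e$ is horizontal. Let $Y_e$ be the change of $h$ when $e$ is crossed in the direction $n_e$, and define $s_e=\pm1$ by $b_e-w_e=s_e\,in_e$. Then
\begin{equation}\label{eq:sign}
Y_e=4s_e(X_e-\E X_e),\qquad s_eK(w_e,b_e)=in_e\,\omega(w_e,b_e).
\end{equation}
Write $\kappa$ for the joint cumulant. Expanding the determinant \eqref{eq:det} by cycles expresses each moment as a sum over set partitions, and the cumulant is the part coming from a single cycle. So for $k\ge2$ distinct edges,
\begin{equation}\label{eq:cycles}
\kappa(Y_{e_1},\dots,Y_{e_k})=(-1)^{k-1}\sum_{\sigma}\prod_{j=1}^k4s_{e_j}L(e_j,e_{\sigma(j)}),
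\end{equation}
where $\sigma$ runs over the $k$-cycles of $\{1,\dots,k\}$.

\subsection{The Massive Operator}

We have $K=D_1+iD_2$, where
\[
D_jf(v)=\omega(v,v+u_j)f(v+u_j)-\omega(v-u_j,v)f(v-u_j).
\]
The operators $D_1$ and $D_2$ act on different coordinates, so they commute. Also
\[
D_j^2f(v)=\rho_j\big(f(v+2u_j)+f(v-2u_j)\big)-(1+\rho_j^2)f(v).
\]
Hence $\Lambda=-D_1^2-D_2^2$ acts on each coset of $2\Z^2$ as a convolution, with symbol
\[
P(\theta_1,\theta_2)=\e^2|\lambda|^2+4\rho_1\sin^2(\theta_1/2)+4\rho_2\sin^2(\theta_2/2)>0 .
\]
Thus $\Lambda$ is invertible and $K^{-1}=-(D_1-iD_2)\Lambda^{-1}$. For $b$ black and $w$ white, write $b-w=2x+u_j$ with $x\in\Z^2$ and $j\in\{1,2\}$. Then
\begin{equation}\label{eq:Kinv}
K^{-1}(b,w)=-\bar u_j\big[\omega(b,b+u_j)\,G(x+u_j)-\omega(b-u_j,b)\,G(x)\big],
\end{equation}
where $G(x)=(2\pi)^{-2}\int_{[-\pi,\pi]^2}e^{i(\theta_1x_1+\theta_2x_2)}P^{-1}\,d\theta_1d\theta_2$.

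\section{Scaling Window}\label{sec:window}

\subsection{The Green's Function}

The Green's function of $m^2-\Delta$ on the plane is
\[
g(z)=\int_0^\infty e^{-m^2t-|z|^2/4t}\,\frac{dt}{4\pi t}=\frac1{2\pi}K_0(m|z|).
\]
It is radial and positive. Its Fourier representation, with one of the two variables integrated out, reads
\begin{equation}\label{eq:g}
g(z)=\frac1{4\pi}\int_\R e^{ip\operatorname{Re}z-q|\operatorname{Im}z|}\,\frac{dp}{q},
\qquad q=\sqrt{m^2+p^2},\quad \operatorname{Im}z\ne0 .
\end{equation}

\begin{lemma}\label{lem:green}
If $\e\to0$ and $2\e x\to z\neq0$, then $G(x)\to g(z)$ and $(G(x+u_j)-G(x))/2\e\to\partial_jg(z)$. Moreover, for all $x\in\Z^2$,
\begin{equation}\label{eq:bound}
\e|G(x)|+|G(x+u_j)-G(x)|\le \frac{Ce^{-c\e|x|}}{1+|x|}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\eta=\eta(\theta)>0$ by $4\rho_2\sinh^2(\eta/2)=\e^2|\lambda|^2+4\rho_1\sin^2(\theta/2)$. On $[-\pi,\pi]$, $\eta$ lies between two constant multiples of $\e+|\theta|$. Since $P(\theta,\theta_2)=2\rho_2(\cosh\eta-\cos\theta_2)$, the integral over $\theta_2$ is a Fourier coefficient of the Poisson kernel, and
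\[
G(x)=\frac1{4\pi\rho_2}\int_{-\pi}^{\pi}e^{i\theta x_1-\eta|x_2|}\,\frac{d\theta}{\sinh\eta}.
\]
Taking a difference in $x$ multiplies the integrand by $e^{i\theta}-1$ or $e^{\pm\eta}-1$. These factors, and $\e$, are $O(\eta)$. So the left side of \eqref{eq:bound} is at most $C\int_{-\pi}^\pi e^{-c(\e+|\theta|)|x_2|}d\theta$. The two coordinates play symmetric roles, so the same holds with $|x_1|$. Using the larger coordinate gives \eqref{eq:bound}.

For the limits we may assume, by the same symmetry, that $\operatorname{Im}z\ne0$. Substitute $\theta=2\e p$, so that $\eta/2\e\to q$. The integrands for $G$ and for its difference quotients are bounded by $Ce^{-c|p|}$. They converge to the integrand of \eqref{eq:g} and to its derivatives in $z$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Cumulants of the Height Gradient}

Let $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$, and put
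\[
S(z)=\begin{pmatrix}-2\partial g(z)&-\frac12\lambda g(z)\\[2pt] \frac12\bar\lambda g(z)&2\bar\partial g(z)\end{pmatrix},
\qquad
\chi(v)=\begin{pmatrix}1\\(-1)^{v_1}\end{pmatrix}.
\]

\begin{lemma}\label{lem:kernel}
If $\e\to0$ and $\e(b-w)\to z\ne0$, then $\e^{-1}K^{-1}(b,w)=\chi(b)^\T S(z)\chi(w)+o(1)$.
\end{lemma}

\begin{proof}
Let $s=(-1)^{b_1}=(-1)^{b_2}$ and $t=(-1)^{w_1}$. The two weights in \eqref{eq:Kinv} tend to $1$, and the first minus the second equals $-s\lambda_j\e$. By Lemma \ref{lem:green},
\[
\e^{-1}K^{-1}(b,w)=-\bar u_j\,\big(2\partial_jg(z)-s\lambda_jg(z)\big)+o(1).
\]
Now $t=-s$ if $j=1$, and $t=s$ if $j=2$. In both cases the main term equals
$-2\partial g-\frac t2\lambda g+\frac s2\bar\lambda g+2st\,\bar\partial g=\chi(b)^\T S\chi(w)$.
\end{proof}

For a face $f$ and a direction $n\in\{1,i\}$, let $\nabla_nh(f)=(h(f+2n)-h(f))/2\e$. We identify faces and edges with their midpoints.

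\begin{lemma}\label{lem:cum}
Let $k\ge2$, and let $\e f_j\to z_j$ for distinct points $z_1,\dots,z_k$. Then the cumulant $\kappa(\nabla_{n_1}h(f_1),\dots,\nabla_{n_k}h(f_k))$ converges to
\begin{equation}\label{eq:F}
F_{n_1\dots n_k}(z_1,\dots,z_k)=-(-4i)^k\sum_\sigma\tr\prod_j N_j\,S(z_j-z_{\sigma(j)}),
\qquad N_j=\diag(n_j,\bar n_j).
\end{equation}
The sum is over $k$-cycles, and the product is taken in the order $j=1,\sigma(1),\sigma^2(1),\dots$
\end{lemma}

\begin{proof}
Suppose $\e e_j\to z_j$. By \eqref{eq:sign}, \eqref{eq:cycles} and Lemma \ref{lem:kernel}, $\e^{-k}\kappa(Y_{e_1},\dots,Y_{e_k})$ equals, up to $o(1)$, the right side of \eqref{eq:F} with each $N_j$ replaced by $n_{e_j}\chi(w_{e_j})\chi(b_{e_j})^\T$. With $s=(-1)^{b_1}$ for the black end $b$ of the edge, this matrix is
\[
\begin{pmatrix}1&s\\ s&1\end{pmatrix}\ \text{ for a vertical edge},\qquad
i\begin{pmatrix}1&s\\ -s&-1\end{pmatrix}\ \text{ for a horizontal edge}.
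\]
The variable $\nabla_nh(f)$ is the average of $Y_e/\e$ over two consecutive parallel edges. These have opposite values of $s$, so the average of their matrices is $\diag(n,\bar n)$.
\end{proof}

The function $F$ is real and continuous at distinct points. Since the lemma holds along all approximating sequences, the convergence is locally uniform there.

\subsection{Non-Gaussian Fluctuations}

Define the discrete derivatives $\partial h=\frac12(\nabla_1h-i\nabla_ih)$ and $\bar\partial h=\frac12(\nabla_1h+i\nabla_ih)$.

\begin{lemma}\label{lem:rhombus}
Let $z_1,z_3,z_2,z_4$ be the consecutive corners of a rhombus of side $\ell$, and let $\e f_j\to z_j$. Then
\begin{equation}\label{eq:rhombus}
\kappa\big(\partial h(f_1),\partial h(f_2),\bar\partial h(f_3),\bar\partial h(f_4)\big)\longrightarrow-32\,|\lambda|^4g(\ell)^4\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
By multilinearity, the limit is \eqref{eq:F} with $N_1=N_2=\diag(1,0)$ and $N_3=N_4=\diag(0,1)$. Each trace is then a product of four entries of $S$, one for each step of the cycle. A step between $1$ and $2$ contributes $S_{11}$, and a step between $3$ and $4$ contributes $S_{22}$. Every other step runs along a side of the rhombus. It contributes $-\frac12\lambda g(\ell)$ if it leaves $\{1,2\}$, and $\frac12\bar\lambda g(\ell)$ if it enters $\{1,2\}$.

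Four of the six cycles use both diagonals. They contribute
\[
-m^2g(\ell)^2\,S_{11}\big(\pm(z_1-z_2)\big)\,S_{22}\big(\pm(z_3-z_4)\big),
\]
each choice of the two signs occurring once. Since $S_{11}$ is odd, these terms cancel. The other two cycles go around the boundary, and each contributes $m^4g(\ell)^4$. The total is $-4^4\cdot2m^4g(\ell)^4=-32|\lambda|^4g(\ell)^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wick}]
The variable $h_\e(\gamma_j)$ is the sum of $Y_e$ over the edges crossed by a straight path of faces in the direction $n_j$ of $\gamma_j$. Group these edges in consecutive pairs. At most one edge is left over on each segment, and such edges contribute $O(\e)$ to the joint cumulant, because each term \eqref{eq:cycles} is $O(\e^k)$. What remains is a Riemann sum, so Lemma \ref{lem:cum} gives, for $k\ge2$,
\begin{equation}\label{eq:segments}
\kappa\big(h_\e(\gamma_1),\dots,h_\e(\gamma_k)\big)\longrightarrow
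\int_{\gamma_1}\!\cdots\!\int_{\gamma_k}F_{n_1\dots n_k}\,|dz_1|\cdots|dz_k| .
\end{equation}
The means are zero and moments are polynomials in cumulants, so the moments converge.

The limit in \eqref{eq:rhombus} is a linear combination of the sixteen numbers $F_{n_1n_2n_3n_4}(z_1,\dots,z_4)$. Hence one of them is non-zero, and this function has a constant sign near $(z_1,\dots,z_4)$. Take $\gamma_j$ to be a short segment through $z_j$ in the direction $n_j$. Then the limit \eqref{eq:segments} is non-zero. For centered variables, the fourth cumulant is the difference between the two sides of Wick's formula.
\end{proof}

\begin{remark}
The segments can also be placed on one vertical line, as in \cite{Chh}. Put $\alpha(y)=\partial_2g(iy)+mg(iy)$. We have $\diag(i,-i)S(iy)=\partial_2g(iy)\,U+mg(iy)\,V$, where $U,V$ are constant matrices with $U^2=-V^2=I$ and $UV=-VU$. So in a fixed basis this matrix is $\left(\begin{smallmatrix}0&\alpha(y)\\-\alpha(-y)&0\end{smallmatrix}\right)$, and
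\[
F_{iiii}(iy_1,\dots,iy_4)=-512\sum_{J\subset\{1,2,3,4\},\,|J|=2}\ \prod_{j\in J,\ l\notin J}\alpha(y_j-y_l).
\]
As $y\to+\infty$, the standard expansions of $K_0$ and $K_1=-K_0'$ give $\alpha(-y)\asymp y^{-1/2}e^{-my}$ and $-\alpha(y)\asymp y^{-3/2}e^{-my}$. Take $y_j=jR$. The term $J=\{1,3\}$ is negative and of order $R^{-3}e^{-6mR}$, while the others are $O(R^{-4}e^{-6mR})$. Thus $F_{iiii}>0$ for large $R$.
\end{remark}

\section{Convergence in Law}\label{sec:law}

To prove Theorem \ref{thm:law} we must also control edges that are close together. A real test function of integral zero can be written as $\varphi=-\operatorname{div}A$, with $A$ a smooth compactly supported vector field. The divergence theorem on each face gives
\[
h_\e(\varphi)=\sum_ea_eY_e,\qquad a_e=\int_{\e e}A\cdot n_e=\e A(\e e)\cdot n_e+O(\e^2),
\]
where the integral is over the rescaled edge. The $a_e$ vanish outside a set $\mathcal E$ of $O(\e^{-2})$ edges, whose rescaled copies lie in a fixed ball. Constants may now depend on $A$. With $d=d(e,e')=\e(1+|e-e'|)$, equations \eqref{eq:cycles}, \eqref{eq:Kinv} and \eqref{eq:bound} give
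\begin{equation}\label{eq:Lbound}
|L(e,e')|\le C\e\,e^{-cd}/d,\qquad |\E Y_eY_{e'}|\le C\e^2e^{-cd}/d^2 ,
\end{equation}
the second bound being trivial when $e=e'$.

We shall view sums as integrals in the following way. Tile the plane by $2\times2$ cells, each containing eight edges. A sum over $k$-tuples of edges is the integral over $\C^k$ of a step function. Its value at $(z_1,\dots,z_k)$ is $(2\e)^{-2k}$ times the sum over the tuples with $e_j$ in the cell of $z_j/\e$. For these tuples $|z_j-z_l|\le Cd(e_j,e_l)$. All cells have the same parity pattern, so by Lemma \ref{lem:kernel} the step functions used below converge whenever the $z_j$ are distinct. It remains only to dominate them.

\begin{lemma}\label{lem:var}
The variance of $h_\e(\varphi)$ converges to a finite limit.
\end{lemma}

\begin{proof}
Fix $\e$, an edge $e$ and a direction $n$. We first show that
\begin{equation}\label{eq:sumrule}
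\sum_{e':\,n_{e'}=n}\E Y_eY_{e'}=0 .
\end{equation}
The series converges absolutely, so it is enough to treat the edges crossed by one straight line of faces. The sum of $Y_{e'}$ over a stretch of length $2R$ centered near $e$ is a height difference. It can therefore be computed along the other three sides of a $2R\times R$ rectangle, which stay at distance $R-O(1)$ from $e$. By \eqref{eq:Lbound}, its covariance with $Y_e$ is $O(1/R)$. This proves \eqref{eq:sumrule}, and hence
\[
\Var h_\e(\varphi)=\sum_{e\in\mathcal E}\sum_{e'}a_e\big(a_{e'}-\e A(\e e)\cdot n_{e'}\big)\,\E Y_eY_{e'} .
\]
The bracket is $O(\e d)$, so each term is at most $C\e^4e^{-cd}/d$ in absolute value. The step function is thus dominated by $Ce^{-c|z_1-z_2|}/|z_1-z_2|$, with $z_1$ confined to a fixed ball. This is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
We use the standard device of separating the first two traces of a determinant (see \cite[Chapter 9]{Sim}). Put $\beta_e=4s_ea_e$, so that $h_\e(\varphi)=\sum\beta_e(X_e-\E X_e)$. For real $t$ with $|t|\le1$, let $M(e,e')=(e^{t\beta_e}-1)L(e,e')$ for $e,e'\in\mathcal E$. By \eqref{eq:det},
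\[
\E\, e^{t\sum\beta_eX_e}=\E\prod_{e\in\mathcal E}\big(1+(e^{t\beta_e}-1)X_e\big)=\det(I+M).
\]
We have $|M(e,e')|\le C|t|\e^2/d$, so the absolute row sums of $M$ are at most $C|t|$. For $|t|$ below a constant, the determinant therefore equals $\exp\sum_{k\ge1}(-1)^{k-1}\tr M^k/k$. Expanding $e^{t\beta_e}-1$ and using $\sum_{e,e'\in\mathcal E}\e^4/d^2=O(\log(1/\e))$ gives
\[
\tr M-\tfrac12\tr M^2=t\sum_e\beta_e\E X_e+\tfrac12t^2\Var h_\e(\varphi)+O(\e\log(1/\e)).
\]

For $k\ge3$, the step function of $\tr M^k$ is supported in $B^k$ for a fixed ball $B$. It is dominated by $(C|t|)^k\prod_jy_j$, where $y_j=|z_j-z_{j+1}|^{-1}$ and $z_{k+1}=z_1$. The inequality of arithmetic and geometric means gives
\[
\prod_{j=1}^ky_j\le\frac1k\sum_{l=1}^k\prod_{j\ne l}y_j^{k/(k-1)} .
\]
Each product on the right runs along a path, and $k/(k-1)\le3/2<2$. Integrating one endpoint at a time bounds its integral over $B^k$ by $C^k$. Hence $\tr M^k$ converges as $\e\to0$, and $|\tr M^k|\le(C|t|)^k$.

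Together with Lemma \ref{lem:var}, this shows that $\E e^{th_\e(\varphi)}$ has a finite limit for all $t$ near $0$. By the continuity theorem for moment generating functions, $h_\e(\varphi)$ converges in law and in all moments. Since $h_\e(\varphi)$ is linear in $\varphi$, the joint statements follow from the Cram\'er--Wold theorem and polarization.

Finally, take $z_j$ and $n_j$ as in the proof of Theorem \ref{thm:wick}. Let $\psi_j\ge0$ be non-zero smooth functions supported in small disjoint balls around the $z_j$, and put $\varphi_j=-\operatorname{div}(\psi_jn_j)$. Riemann sums, as in \eqref{eq:segments}, give
\[
\kappa\big(h_\e(\varphi_1),\dots,h_\e(\varphi_4)\big)\longrightarrow
\int_{\C^4}F_{n_1n_2n_3n_4}(z'_1,\dots,z'_4)\prod_{j=1}^4\psi_j(z'_j)\,d^2z'_j\ne0 .
\]
The moments converge, so this number is a fourth cumulant of the limit. The limit is therefore not Gaussian.
\end{proof}

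\end{document}
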